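\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Al}{\mathcal A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\wk}{L^{p',\infty}(\mathcal X)}

\allowdisplaybreaks[1]
\begin{document}

\title[The sharp form of Strichartz's theorem on trees]
{The Sharp Form of Strichartz's Theorem for Multipliers on Homogeneous Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rano and Sarkar showed that a bounded bi-infinite orbit of a multiplier on a homogeneous tree consists of sums of eigendistributions of the multiplier, provided that $1\le p<2$ and the symbol touches an extremal circle in finitely many points. We treat all $1\le p\le2$ and all circles. Finite expansions hold exactly when the intersection is finite, and almost periodic expansions exactly when it is countable. For $p<2$ the terms are always eigenfunctions of the Laplacian. With no restriction on the size of the intersection, we describe all orbits at the extremal circles (for $p<2$) and at almost every other circle. For weak $L^{p'}$-functions with $p<2$, we admit every radial kernel that acts on the space, and replace boundedness of the orbit by the optimal growth condition $\exp(o(\sqrt{|k|}))$.
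\end{abstract}

\maketitle

\section{Introduction}

Extending work of Roe \cite{R}, Strichartz \cite{S} showed that a uniformly bounded sequence $\{f_k\}_{k\in\Z}$ on $\R^n$ with $\Delta f_k=f_{k+1}$ must satisfy $\Delta f_0=-f_0$. Howard and Reese \cite{HR} allowed sublinear growth in $k$. Versions for the Laplacian on rank one symmetric spaces and on homogeneous trees are in \cite{KRS} and \cite{KR2}. Versions for multipliers are due to Naik and Sarkar \cite{NS} on symmetric spaces, to Rano and Sarkar \cite{RS} on trees, and to Paul and Boggarapu \cite{PB} for functions of exponential growth on $\R^n$.

Let $\Lp$ be the Laplacian of a homogeneous tree $\X$ and let $E$ be its $L^p$-spectrum. The multipliers of the $L^p$-Schwartz space are the operators $\Lambda=\Psi(\Lp)$, where $\Psi$ is smooth on $E$ and holomorphic in its interior. Given $A\in\C^\times$, we call $\{T_k\}_{k\in\Z}$ an \emph{orbit} if $\Lambda T_k=AT_{k+1}$ for all $k$, and we put
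\begin{equation}\label{ZS}
Z=\{w\in E:|\Psi(w)|=|A|\},\qquad \Sigma=\Psi(Z).
\end{equation}
In this notation the main theorem of Rano and Sarkar reads as follows.

\begin{Theorem}[{\cite[Theorem 4.3]{RS}}]\label{old}
Let $1\le p<2$ and $|A|=\max_E|\Psi|$, and assume that $\Sigma$ is finite. If $\{T_k\}$ is a bounded orbit of $L^p$-tempered distributions, then $T_0$ is a sum of eigendistributions of $\Lambda$ with eigenvalues in $\Sigma$.
\end{Theorem}

They also treat $|A|=\min_E|\Psi|$, and one-sided sequences when $\Psi$ has no zero. They reach eigenfunctions of $\Lp$ under two further assumptions: $\Psi$ is holomorphic across $\partial E$, and the orbit is bounded in $\wk$ \cite[Theorems 5.5 and 5.6]{RS}.

Our aim is to find the exact conditions under which such conclusions hold, for all $1\le p\le 2$ and all $A$. For nonconstant $\Psi$ we prove the following.

\begin{enumerate}
\item (Theorem \ref{main}.) The conclusion of Theorem \ref{old} holds for all bounded orbits if and only if $\Sigma$ is finite. All bounded orbits have an almost periodic expansion in eigendistributions if and only if $\Sigma$ is countable. For $p<2$ the terms split into eigenfunctions of $\Lp$ itself, with no further assumption on $\Psi$ or $T_k$. At the maximum, a backward sequence suffices even if $\Psi$ has zeros.
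\item (Theorem \ref{super}.) Whatever the size of $Z$, if $\Psi'\ne0$ on $Z$, then the orbits of polynomial growth correspond bijectively to distributions on $Z$ with values in the eigenspaces of $\Lp$. We also identify the bounded orbits. For $p<2$ the condition on $\Psi'$ is automatic at the maximum and at the minimum. So this theorem says what becomes of Theorem \ref{old} when the finiteness hypothesis is dropped.
\item (Theorems \ref{weak} and \ref{sharp}.) In $\wk$, the function $f_0$ is a finite sum of Poisson transforms for all bounded orbits if and only if $Z$ is finite, and there is a series expansion when $Z$ is countable. For $p<2$ this holds for every radial kernel that acts on $\wk$. Boundedness can be relaxed to $\log^+\|f_k\|=o(\sqrt{|k|})$ if $p<2$, and to $o(|k|)$ if $p=2$. Both rates are optimal. Even for $\Lambda=\Lp$, the results of \cite{KR2,RS} require $\|f_k\|=O(1)$.
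\end{enumerate}

The proofs in \cite{KR2,RS} estimate Schwartz seminorms of high powers of the symbol. We study the spectrum of the orbit instead, as is customary in the asymptotic theory of operators. The two main outside tools are theorems of Loomis \cite{L} and Zarrabi \cite{Z}. The passage from resolvent bounds to the rate $\exp(o(\sqrt n))$, and the use of a singular inner function to test that rate, are standard in the circle of ideas around Atzmon \cite{A}. The simplicity of the extremal zeros, which we obtain for every symbol, was observed for particular symbols before; see for instance \cite{PB}.

Section \ref{prelim} collects notation and quoted results, and Section \ref{mult} describes the multipliers. Tempered distributions are treated in Section \ref{dist}. Weak $L^{p'}$-functions and examples occupy Section \ref{weaksec}.

\section{Preliminaries}\label{prelim}

\subsection{Generalities}
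We fix $1\le p\le2$, with conjugate index $p'$, and put $\delta_p=1/p-1/2$. The unit circle is $\T$, the spectrum of an operator $R$ is $\sigma(R)$, and $\mathcal B(B)$ is the algebra of bounded operators on a Banach space $B$. Finite sets count as countable.

\subsection{Homogeneous trees and the Laplacian}
Every vertex of $\X$ has $q+1\ge3$ neighbours. We fix a vertex $o$, write $|x|=d(o,x)$, and denote by $\chi_n$ the indicator of $\{|x|=n\}$. For a radial function $K$ we set $f*K(x)=\sum_yf(y)K(d(x,y))$. The Laplacian is $\Lp f=f-(q+1)^{-1}f*\chi_1$. Put
$$\gamma(z)=1-\frac{q^{1/2+iz}+q^{1/2-iz}}{q+1},\qquad E=\gamma(\{|\Im z|\le\delta_p\}).$$
The set $E$ is a filled ellipse if $p<2$ and a segment if $p=2$. Let $E_*=E$ in the first case, and let $E_*$ be $E$ without its endpoints in the second.

Let $\varphi_w$ be the radial solution of $\Lp\varphi_w=w\varphi_w$ with $\varphi_w(o)=1$. Then $\varphi_w(x)$ is a polynomial in $w$ of degree $|x|$. Write $\Phi=\varphi_{\gamma(i\delta_p)}$. The explicit formula for spherical functions (see \cite{FTP} or \cite[Section 2]{RS}) gives $|\varphi_w|\le\Phi$ for $w\in E$, and
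$$\Phi(x)\asymp q^{-|x|/p'}\quad(p<2),\qquad \Phi(x)\asymp(1+|x|)q^{-|x|/2}\quad(p=2).$$
Moreover $|\varphi_w(x)|\le Cq^{-|x|/p'}$, uniformly for $w$ in compact subsets of $E_*$.

We shall parametrize $E$ by
$$J(u)=1-b\Big(u+\frac\rho u\Big),\qquad \rho=q^{-2\delta_p},\quad b=\frac{q^{1/p}}{q+1},$$
so that $\gamma(z)=J(q^{iz-\delta_p})$. The map $J$ sends $\{|u|>\sqrt\rho\}$ conformally onto $\C\setminus\gamma(\R)$. It sends $\{\sqrt\rho\le|u|\le1\}$ onto $E$ and $\T$ onto $\partial E$. Define polynomials $F_n$ by
$$F_0=1,\qquad F_n(J(u))=u^n+\rho^nu^{-n}\quad(n\ge1).$$
Thus $|F_n|\le2$ on $E$, and $\Lp=I-bF_1(\Lp)$.

\subsection{Tempered distributions and weak $L^{p'}$-functions}
The Schwartz space $\mathcal S_p(\X)$ is defined by the norms $\nu_{p,m}(\phi)=\sup_x(1+|x|)^mq^{|x|/p}|\phi(x)|$. Its dual, the space of $L^p$-tempered distributions, is the union of the Banach spaces $B_m$ of functions with
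$$\|T\|_m=\sum_x|T(x)|(1+|x|)^{-m}q^{-|x|/p}<\infty .$$
A sequence $\{T_k\}$ is called \emph{bounded} if it is bounded in some $B_m$. This is the condition $|\langle T_k,\phi\rangle|\le M\nu_{p,m}(\phi)$ of \cite{RS}. A bounded sequence in $B_m$ that converges pointwise converges in $B_{m+1}$.

On $\wk$ we use the norm
$$\|f\|_{p',\infty}=\sup_D\,(\#D)^{-1/p}\sum_{x\in D}|f(x)|,$$
where $D$ runs over the nonempty finite sets. It is equivalent to the usual quasi-norm. All these norms are lower semicontinuous under pointwise limits.

\subsection{Eigenfunctions as Poisson transforms}
Let $\Omega$ be the boundary of $\X$, with its standard probability measure $\nu$ and height functions $h_\omega$. The Poisson transform is $\mathcal P_zF(x)=\int_\Omega q^{(1/2+iz)h_\omega(x)}F(\omega)\,d\nu(\omega)$.

\begin{Theorem}[\cite{KR1}; see {\cite[Theorem 2.2]{RS}}, {\cite[Theorem A and Section 4]{KR2}}]\label{poisson}
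Let $\Im z=-\delta_p$, and let $g\in\wk$ satisfy $\Lp g=\gamma(z)g$. If $\gamma(z)\in E_*$, then $g=\mathcal P_zF$ for some $F\in L^{p'}(\Omega)$. Otherwise $g=0$.
\end{Theorem}

\subsection{Sequences and their spectra}
The \emph{spectrum} of a bounded scalar sequence $\{a_n\}_{n\in\Z}$ is the support of the distribution $h\mapsto\sum\widehat h(n)a_n$ on $\T$. The next statement combines Loomis' theorem with Bochner--Fej\'er summation.

\begin{Theorem}[\cite{L}, {\cite[Chapter VI]{Ka}}]\label{loomis}
Let $S\subset\T$ be compact and countable. There are finitely supported functions $r_j:\T\to[0,1]$ such that $r_j(\bar\zeta)=r_j(\zeta)$, $r_j\to1$ on $S$, and $n\mapsto\sum_\zeta r_j(\zeta)\zeta^n$ is nonnegative with mean one, and which have the following property. Every bounded sequence with spectrum in $S$ is almost periodic, its means $c(\zeta)=\lim_N N^{-1}\sum_{n=1}^N\zeta^{-n}a_n$ vanish off $S$, and
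$$a_n=\lim_{j\to\infty}\sum_{\zeta\in S}r_j(\zeta)c(\zeta)\zeta^n\quad\text{uniformly in }n.$$
\end{Theorem}

\begin{Theorem}[{Zarrabi \cite[Th\'eor\`eme 3.1]{Z}}]\label{zarrabi}
Let $U$ be an operator on a Banach space with $\sup_{n\ge0}\|U^n\|<\infty$. If $\sigma(U)$ is a countable subset of $\T$ and $\log\|U^{-n}\|=o(\sqrt n)$ as $n\to\infty$, then $\sup_{n\in\Z}\|U^n\|<\infty$.
\end{Theorem}

Zarrabi states that a contraction with these properties is an isometry. The form above follows by using the norm $\sup_{n\ge0}\|U^ny\|$.

Let $e$ be a compactly supported $B$-valued distribution on a smooth curve. By a partition of unity and Fourier series, $e$ has a unique continuous extension $H\mapsto e[H]$ to smooth $\mathcal B(B)$-valued functions such that $e[\theta R]=R\,e(\theta)$ for scalar functions $\theta$ and $R\in\mathcal B(B)$.

\begin{Lemma}\label{support}
Let $R\in\mathcal B(B)$, and let $\{y_k\}_{k\in\Z}\subset B$ have polynomial growth and satisfy $Ry_k=y_{k+1}$. Put $\mu(h)=\sum\widehat h(k)y_k$ for $h\in C^\infty(\T)$. Then $\mu[H(\zeta)(R-\zeta)]=0$ for every smooth $H$, and $\mu$ is supported in $\sigma(R)\cap\T$.
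\end{Lemma}

\begin{proof}
We have $\mu[HR]=\sum\widehat H(k)y_{k+1}=\mu[\zeta H]$. If $h$ vanishes near $\sigma(R)\cap\T$, take $H(\zeta)=h(\zeta)(R-\zeta)^{-1}$.
\end{proof}

\section{Multiplier operators}\label{mult}

We begin with two bounds for sums over spheres. The second is well known (compare \cite{P,CMS}), but we shall need the operators used in its proof.

Fix an end of $\X$, so that every $x$ has one parent $x^-$ and $q$ children. Put $\Pi f(x)=f(x^-)$ and $\Pi^*f(x)=\sum_{y^-=x}f(y)$. The operator $\Pi^j$ multiplies distribution functions by $q^j$, and a set $D$ has $q^j\#D$ descendants in generation $j$. Hence on $\wk$
\begin{equation}\label{pi}
\|\Pi^j\|\le Cq^{j/p'},\qquad\|\Pi^{*j}\|\le q^{j/p}.
\end{equation}

\begin{Lemma}\label{spheres}
We have
$$\|f*\chi_n\|_m\le2(1+n)^{m+1}q^{n/p}\|f\|_m,\qquad
\|f*\chi_n\|_{p',\infty}\le C\Big(\sum_{|x|=n}\Phi(x)\Big)\|f\|_{p',\infty}.$$
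\end{Lemma}

\begin{proof}
Fix $y$. At most $2q^{n-j}$ vertices $x$ at distance $n$ from $y$ are reached by a geodesic that makes exactly $j$ steps towards $o$. For these $|x|=|y|+n-2j$. Since $q^{n-j}q^{-(n-2j)/p}=q^{n/p}\rho^{n-j}\le q^{n/p}$ and $1+|y|\le(1+n)(1+|x|)$, the first bound follows.

For the second, use $|f*\chi_n|\le\sum_{j=0}^n\Pi^j\Pi^{*(n-j)}|f|$. By \eqref{pi} the operator norm is at most $Cq^{n/p}\sum_{j=0}^n\rho^j\asymp\sum_{|x|=n}\Phi(x)$.
\end{proof}

A radial function $K$ with $\sum_x|K(x)|\Phi(x)<\infty$ has the \emph{symbol} $\Psi(w)=\sum_xK(x)\varphi_w(x)$, $w\in E$. (The symbol $\kappa$ of \cite{RS} is $\Psi\circ\gamma$.) Let $\Al$ be the space of these symbols, with $\|\Psi\|_\Al=\sum|K|\Phi$, and write $\Psi(\Lp)f=f*K$. For $p<2$ we have $\Phi\in\wk$, so no other radial kernel can be convolved with every element of $\wk$. Let $\Hs(E)$ be the space of smooth functions on $E$ that are holomorphic in the interior $E^\circ$. For $p=2$ this is $C^\infty(E)$.

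\begin{Proposition}\label{algebra}
\begin{enumerate}
\item[(a)] $\Al$ is a Banach algebra that acts boundedly on $\wk$. Polynomials are dense in it, and its characters are the evaluations at points of $E$.
\item[(b)] If $p<2$, then $\sup_n\|F_n\|_\Al<\infty$, and every $\Psi\in\Al$ has the form $\sum\alpha_nF_n$ with $\sum|\alpha_n|<\infty$.
\item[(c)] $K\in\mathcal S_p(\X)$ if and only if $\Psi\in\Hs(E)$. For each $m$ there is $N$ such that $\|\Psi\|_\Al+\|\Psi(\Lp)\|_{\mathcal B(B_m)}\le C\|\Psi\|_{C^N(E)}$ for all $\Psi\in\Hs(E)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X_n$ be the symbol of $q^{-n/p}\chi_n$. The formula for $\varphi_w$ gives the familiar pair of identities for the Abel transform \cite{CMS}:
\begin{equation}\label{abel}
X_n=F_n+\frac{q-1}q\sum_{1\le j\le n/2}\rho^jF_{n-2j},\qquad
F_n=X_n-(q-1)\sum_{1\le j\le n/2}q^{-2j/p}X_{n-2j}.
\end{equation}
Also $\|X_n\|_\Al\asymp1$ if $p<2$, and $\|X_n\|_\Al\asymp1+n$ if $p=2$. Write $\Psi=\sum\beta_nX_n=\sum\alpha_nF_n$. Here $\beta_n=q^{n/p}K(n)$, and $\alpha_n$ is the $n$-th Fourier coefficient of $\Psi\circ J$ on $\T$. By \eqref{abel},
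$$\alpha_n=\beta_n+\frac{q-1}q\sum_{j\ge1}\rho^j\beta_{n+2j},\qquad
\beta_n=\alpha_n-(q-1)\sum_{j\ge1}q^{-2j/p}\alpha_{n+2j}.$$
This shows that $\Psi$ determines $K$, and it proves (b).

It also shows that $\beta_n$ decreases rapidly if and only if $\alpha_n$ does. If $\Psi\in\Hs(E)$, then $\Psi\circ J$ is invariant under $u\mapsto\rho/u$, so it expands as above, with $|\alpha_n|\le C(1+n)^{-N}\|\Psi\|_{C^N}$. Conversely, by Markov's inequality each derivative of $F_n$ on $E$ grows polynomially in $n$, so rapid decrease gives $\Psi\in\Hs(E)$. Together with Lemma \ref{spheres}, this proves (c).

For (a), the norm is submultiplicative because $|K_1*K_2|\le|K_1|*|K_2|$ and $K\mapsto\sum K\Phi$ is multiplicative. Lemma \ref{spheres} gives the action, and finitely supported kernels have polynomial symbols. A character is determined by its value $w$ at $\Lp$, and it satisfies $|F_n(w)|\le\|F_n\|_\Al=O(n)$. This excludes $w=J(u)$ with $|u|>1$, so $w\in E$. Conversely, $|\Psi(w)|\le\|\Psi\|_\Al$ for $w\in E$.
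\end{proof}

From now on $\Psi\in\Al$ is nonconstant, $\Lambda=\Psi(\Lp)$, $A\in\C^\times$, and $Z,\Sigma$ are given by \eqref{ZS}. If $\Psi\in\Hs(E)$, we call $A$ \emph{regular} when $\Psi'\ne0$ on $Z$. In proofs we divide $\Psi$ by $A$ and so assume $A=1$. If $\Psi$ has no zero on $E$, then $1/\Psi\in\Al$. In that case we may replace $\Psi$ by $1/\Psi$ and $T_k$ by $T_{-k}$; we call this \emph{reversal}.

\begin{Lemma}\label{hopf}
Let $p<2$. Suppose that $\Sigma$ is countable, or that $|A|$ is the maximum or the minimum of $|\Psi|$. Then $Z\subset\partial E$, and $|\Psi|-|A|$ has constant sign on $E^\circ$. If this sign is negative, there is $c>0$ such that
\begin{equation}\label{hopfeq}
|\Psi(J(s))|\le|A|\,|s|^c\qquad(\sqrt\rho\le|s|\le1).
\end{equation}
If $\Psi\in\Hs(E)$, then $A$ is regular, whichever the sign.
\end{Lemma}

\begin{proof}
Since $\Psi(E^\circ)$ is open, each hypothesis implies that it misses the circle $|\lambda|=|A|$. As $E^\circ$ is connected, the sign is constant. After reversal we may assume $|\Psi|<|A|$ on $E^\circ$. The circle $|s|=\sqrt\rho$ is mapped by $J$ into $E^\circ$, so \eqref{hopfeq} follows from Hadamard's three circles theorem. If $J(u)\in Z$ with $|u|=1$, then \eqref{hopfeq} shows that the radial derivative of $\Psi\circ J$ at $u$ is nonzero.
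\end{proof}

\section{Strichartz's theorem for tempered distributions}\label{dist}

Throughout this section $\Psi\in\Hs(E)$.

\subsection{Finite and countable expansions}

\begin{Theorem}\label{main}
Let $1\le p\le2$. Assume first that $\Sigma$ is countable.
\begin{enumerate}
\item[(a)] For every bounded orbit $\{T_k\}$ and $\lambda\in\Sigma$, the limit
$$T^\lambda=\lim_{N\to\infty}\frac1N\sum_{k=1}^N(A/\lambda)^kT_k$$
exists and satisfies $\Lambda T^\lambda=\lambda T^\lambda$. With $r_j$ as in Theorem \ref{loomis} for $S=\Sigma/A$,
$$T_k=\lim_{j\to\infty}\sum_{\lambda\in\Sigma}r_j(\lambda/A)\,(\lambda/A)^k\,T^\lambda$$
in some $B_m$, uniformly in $k$. If $\Sigma$ is finite, then $T_0=\sum_{\lambda\in\Sigma}T^\lambda$.
\item[(b)] If $p<2$, each $T^\lambda$ is a finite sum of tempered eigenfunctions of $\Lp$ with eigenvalues in $\Psi^{-1}(\lambda)$. If $p=2$, this holds for all bounded orbits if and only if $A$ is regular.
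\item[(c)] If $|A|\ge\max|\Psi|$, every bounded sequence $\{T_k\}_{k\le0}$ with $\Lambda T_k=AT_{k+1}$ extends to a bounded orbit. If $|A|\le\min|\Psi|$, the same is true of $\{T_k\}_{k\ge0}$.
\end{enumerate}
The conditions on $\Sigma$ in \textup{(a)} are necessary:
\begin{enumerate}
\item[(d)] If $\Sigma$ is infinite, there is a bounded orbit for which $T_0$ is not a finite sum of eigendistributions of $\Lambda$. If $\Sigma$ is uncountable, there is a bounded orbit with $T_0\ne0$ and $T^\lambda=0$ for every $\lambda\in\Sigma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $\|T_k\|_m\le M$. If $\lambda\notin\Psi(E)$, then $(\Psi-\lambda)^{-1}\in\Hs(E)$. So the spectrum of $\Lambda$ on $B_m$ lies in $\Psi(E)$. By Lemma \ref{support}, each sequence $k\mapsto T_k(x)$ has spectrum in $\Sigma$, and Theorem \ref{loomis} applies to it.

The averages defining $T^\lambda$ therefore converge pointwise, and hence in $B_{m+1}$. Applying $\Lambda-\lambda$ to them gives a telescoping sum of norm $O(1/N)$, so $\Lambda T^\lambda=\lambda T^\lambda$. The $j$-th sum in the expansion is the pointwise mean, over $n$, of $(\sum_\zeta r_j(\zeta)\zeta^n)T_{k-n}$. Its norm in $B_m$ is thus at most $M$. At each vertex these sums converge to $T_k$ uniformly in $k$, so they converge in $B_{m+1}$ uniformly in $k$. The finite case follows because $r_j\to1$ on $\Sigma$.

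(b) If $p<2$, then $A$ is regular by Lemma \ref{hopf}. Suppose that $A$ is regular and $\lambda\in\Sigma$. The zeros of $\Psi-\lambda$ in $E$ are simple, hence isolated, hence finite in number; call them $w_1,\dots,w_l$. Since $E$ is convex, $\Psi-\lambda=PG$, where $P(w)=\prod(w-w_i)$ and $G\in\Hs(E)$ has no zero. Applying $(1/G)(\Lp)$ gives $P(\Lp)T^\lambda=0$. If $P_i$ are the Lagrange polynomials for the nodes $w_i$, then $T^\lambda=\sum P_i(\Lp)T^\lambda$ is the required decomposition.

Conversely, suppose $\Psi'(w_0)=0$ with $w_0\in Z$, and put $g=\partial_w\varphi_w|_{w=w_0}$. By Markov's inequality $|g(x)|\le C|x|^2\Phi(x)$, so $g$ is tempered. Differentiating $\Lambda\varphi_w=\Psi(w)\varphi_w$ shows that $\{\Psi(w_0)^kg\}$ is a bounded orbit. But $(\Lp-w_0)g=\varphi_{w_0}\ne0$ and $(\Lp-w_0)^2g=0$, so $g$ is not a finite sum of eigenfunctions of $\Lp$.

(c) By reversal it suffices to treat $|\Psi|\le1$. Let $Y$ be the Banach space of bounded sequences $(h_j)_{j\ge0}$ in $B_m$ with $\Lambda h_{j+1}=h_j$. We may assume $Y\ne0$. Multipliers act on $Y$ termwise, and the contraction $V(h_j)=(h_{j+1})$ is the inverse of $\Lambda$ on $Y$. Hence
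$$\sigma(\Lambda|_Y)\subset\Psi(E)\cap\{|\lambda|\ge1\}=\Sigma.$$
Moreover $\|V^{-n}\|\le C\|\Psi^n\|_{C^N}\le Cn^N$. By Theorem \ref{zarrabi}, $\Lambda$ is power bounded on $Y$. Applied to $(T_{-j})_{j\ge0}$, this shows that $T_k=\Lambda^kT_0$, $k\ge0$, is bounded.

(d) Choose $w_j\in Z$ with distinct values $\lambda_j=\Psi(w_j)$, and let $T_k=\sum_j2^{-j}\lambda_j^k\varphi_{w_j}$. This orbit is bounded, since $|T_k|\le C\Phi$ and $\Phi\in B_3$. Suppose $P(\Lambda)T_0=0$ for a polynomial $P$. Evaluating $\Lambda^kP(\Lambda)T_0$ at $o$ gives $\sum_j2^{-j}P(\lambda_j)\lambda_j^k=0$ for $k\ge0$. Taking means against $\lambda_j^{-k}$, we get $P(\lambda_j)=0$ for all $j$, so $P=0$.

An uncountable compact set $\Sigma$ carries a nonatomic probability measure. Lift it to a probability measure $\mathbf m$ on $Z$, and put $T_k=\int\Psi(w)^k\varphi_w\,d\mathbf m(w)$. Then $T_0(o)=1$, and every $T^\lambda$ vanishes by dominated convergence.
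\end{proof}

\begin{Remark}
When $\Sigma$ is finite, the hypothesis $\|T_k\|_m=o(|k|)$, of the kind used in \cite{HR}, already forces boundedness. Indeed $\mu$ in Lemma \ref{support} then has finite support. So $T_k=\sum_\lambda(\lambda/A)^kp_\lambda(k)$ with polynomials $p_\lambda$, and these must be constant. The orbit $\partial_w((\Psi(w)/A)^k\varphi_w)$, at a point of $Z$ where $\Psi'\ne0$, shows that $O(|k|)$ is not enough.
\end{Remark}

\subsection{Level sets of arbitrary size}
Extend $\Psi$ to a smooth function on $\C$ so that $\bar\partial\Psi$ vanishes to infinite order on $E$. If $p<2$, any smooth extension will do. If $p=2$, use Borel's lemma.

\begin{Lemma}\label{divided}
There are smooth functions $Q,Q_1$ on $\C\times E$, holomorphic in $v\in E^\circ$, such that
$$\Psi(v)-\Psi(w)=(v-w)Q(w,v),\qquad Q(w,v)=\partial\Psi(w)+(v-w)Q_1(w,v).$$
\end{Lemma}

\begin{proof}
With $h=v-w$, Taylor's formula gives
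\begin{multline*}
\Psi(v)-\Psi(w)-h\,\partial\Psi(w)\\
=\bar h\,\bar\partial\Psi(w)+\int_0^1(1-t)\big(h^2\partial^2\Psi+2|h|^2\partial\bar\partial\Psi+\bar h^2\bar\partial^2\Psi\big)(w+th)\,dt.
\end{multline*}
The points $w+th$ lie within $|h|$ of $E$. So the terms containing $\bar\partial$, and all their derivatives, are locally $O(|h|^N)$ for every $N$. The right side divided by $h^2$ is therefore smooth, and we call it $Q_1$. It is holomorphic in $v\ne w$, and hence in all of $E^\circ$ by continuity.
\end{proof}

Suppose now that $A$ is regular. By Lemma \ref{hopf} this holds when $p<2$ and $|A|$ is the maximum or the minimum of $|\Psi|$. By Sard's theorem for $|\Psi|^2$ it holds, for any $p$, whenever $|A|$ avoids a certain compact null set. Choose an open neighbourhood $O$ of $Z$ on which $\Psi$ is a local diffeomorphism and $\partial\Psi\ne0$. Then
$$\Gamma=\{w\in O:|\Psi(w)|=|A|\}$$
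is a smooth curve, possibly disconnected, with $\Gamma\cap E=Z$. The map $\Psi/A:\Gamma\to\T$ is a local diffeomorphism.

\begin{Theorem}\label{super}
Let $1\le p\le2$, let $A$ be regular, and let $B$ be $B_m$ or $\wk$. Consider the $B$-valued distributions $e$ on $\Gamma$ such that
\begin{equation}\label{eig}
\operatorname{supp}e\subset Z,\qquad\Lp\,e(\theta)=e(w\theta)\quad\text{for all }\theta\in C_c^\infty(\Gamma).
\end{equation}
The formula $T_k=e\big((\Psi/A)^k\big)$ is a bijection from these distributions onto the orbits in $B$ whose norms grow at most polynomially in $|k|$. The orbit is bounded in $B$ if and only if $\sup_k\|e(\theta\,(\Psi/A)^k)\|_B<\infty$ for every $\theta\in C_c^\infty(\Gamma)$.
\end{Theorem}

The last condition says that $e$ is locally a pseudomeasure in the coordinate $\arg\Psi$. The second condition in \eqref{eig} says that $e$ takes its value at $w$ in the $w$-eigenspace of $\Lp$. For radial orbits it gives
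$$T_k(x)=\big\langle e_o,(\Psi(w)/A)^k\varphi_w(x)\big\rangle,$$
where $e_o(\theta)=e(\theta)(o)$ is a scalar distribution supported in $Z$.

\begin{proof}
By a \emph{family} we mean a smooth function $H(t,v)$ on $\Gamma\times E$ or $\T\times E$ that is holomorphic in $v\in E^\circ$. By Proposition \ref{algebra}, $t\mapsto H(t,\Lp)$ is smooth with values in $\mathcal B(B)$. We write $e[H]$ and $\mu[H]$ for the action on this function.

\smallskip\noindent\textbf{Step 1: $e$ gives an orbit.} By \eqref{eig},
\begin{equation}\label{kill1}
e[(v-w)H]=0\quad\text{for every family }H.
\end{equation}
With Lemma \ref{divided} this yields $\Lambda e(\theta)=e(\Psi\theta)$. So $T_k=e(\Psi^k)$ is an orbit. It has polynomial growth because $e$ has finite order and $|\Psi|=1$ on $\Gamma$.

\smallskip\noindent\textbf{Step 2: every orbit arises in this way.} Let $\{T_k\}$ have polynomial growth, and let $\mu$ be as in Lemma \ref{support}. Then $\mu(\zeta^k)=T_k$, and
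\begin{equation}\label{kill2}
\mu[(\Psi(v)-\zeta)H]=0\quad\text{for every family }H.
\end{equation}
For $\theta\in C_c^\infty(\Gamma)$ define
$$G_\theta(\zeta,v)=\sum_{w\in\Gamma,\ \Psi(w)=\zeta}\theta(w)\frac{Q(w,v)}{\partial\Psi(w)},\qquad e(\theta)=\mu[G_\theta].$$
A partition of unity on $\Gamma$ shows that $G_\theta$ is a family depending continuously on $\theta$. So $e$ is a distribution. Below, ``multiple'' means multiple by a family.

In each term $(v-w)Q(w,v)=\Psi(v)-\zeta$. Hence $vG_\theta-G_{w\theta}$ is a multiple of $\Psi(v)-\zeta$, and \eqref{kill2} gives $\Lp e(\theta)=e(w\theta)$. If $\theta$ is supported away from $Z$, then $v-w$ does not vanish on $\operatorname{supp}\theta\times E$. In that case $G_\theta$ is itself a multiple of $\Psi(v)-\zeta$, and $e(\theta)=0$. This proves \eqref{eig}.

Let $\theta_0=1$ near $Z$. We claim that $1-G_{\theta_0}$ is a multiple of $\Psi(v)-\zeta$. The set where $\Psi(v)\ne\zeta$ is dense, so it suffices to show that the quotient extends smoothly near each point $(\zeta_0,v_0)$ with $\Psi(v_0)=\zeta_0$. There $v_0\in Z$. Let $w=w(\zeta)\in\Gamma$ be the local inverse of $\Psi$ with $w(\zeta_0)=v_0$. The other terms of $G_{\theta_0}$ come from points that stay away from $v_0$, so they are multiples of $\Psi(v)-\zeta$ as above. What remains is
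$$1-\frac{Q(w,v)}{\partial\Psi(w)}=-\frac{Q_1(w,v)}{\partial\Psi(w)\,Q(w,v)}\,(\Psi(v)-\zeta),$$
and $Q(v_0,v_0)=\Psi'(v_0)\ne0$. This proves the claim. Consequently
$$e(\Psi^k)=\mu[\zeta^kG_{\theta_0}]=\mu(\zeta^k)=T_k.$$

\smallskip\noindent\textbf{Step 3: uniqueness.} Let $e$ satisfy \eqref{eig} and $e(\Psi^k)=0$ for all $k\in\Z$. By Fourier expansion, $e[H(\Psi(w),v)]=0$ for every family $H$ on $\T\times E$. Let $\theta$ be supported in an open arc $\Delta\subset\Gamma$ on which $\Psi$ is injective. In view of \eqref{kill1}, we get $e(\theta)=0$ once we know that $G_\theta(\Psi(w),v)-\theta(w)$ is a multiple of $v-w$.

This function is supported in the open set $\Psi^{-1}(\Psi(\Delta))\subset\Gamma$. For $w$ in that set, let $w^*\in\Delta$ be the point with $\Psi(w^*)=\Psi(w)$. The set where $w^*=w$ is $\Delta$, which is relatively open and closed. On $\Delta$ the function equals $(v-w)\theta(w)Q_1(w,v)/\partial\Psi(w)$. Off $\Delta$ it equals $\theta(w^*)Q(w^*,v)/\partial\Psi(w^*)$, and the identity $(v-w^*)Q(w^*,v)=(v-w)Q(w,v)$ gives
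$$Q(w^*,v)=(v-w)\,\frac{Q(w,v)-Q(w^*,v)}{w-w^*}.$$
So $e(\theta)=0$, and $e=0$ by a partition of unity.

\smallskip\noindent\textbf{Step 4: bounded orbits.} By Step 2,
$$e(\theta\Psi^k)=\mu[\zeta^kG_\theta]=\sum_j\widehat{G_\theta}(j)\,T_{j+k},$$
where the operators $\widehat{G_\theta}(j)$ have summable norms. This is bounded in $k$ if the orbit is bounded. For the converse take $\theta=\theta_0$.
\end{proof}

\begin{Remark}
Let $p<2$. Every closed set $Z_0$ with $\emptyset\ne Z_0\subsetneq\partial E$ occurs as $Z$ at the maximum. Take a smooth $h\ge0$ on $\partial E$ with zero set $Z_0$, choose $H\in\Hs(E)$ with $\Re H=h$ on $\partial E$, and put $\Psi=e^{-H}$ and $A=1$. So the countably infinite and the uncountable cases both arise in the setting of Theorem \ref{old}.

Theorem \ref{super} does not describe the orbits at non-regular $A$. For $p<2$ such values satisfy $\min|\Psi|<|A|<\max|\Psi|$. There $\Sigma$ contains an arc, so expansions in eigendistributions fail by Theorem \ref{main}(d).
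\end{Remark}

\section{Strichartz's theorem for weak $L^{p'}$-functions}\label{weaksec}

We now allow any nonconstant $\Psi\in\Al$. In this section $\|f\|$ stands for $\|f\|_{p',\infty}$ when $f$ is a function on $\X$. The following estimate will keep the terms of our expansion in $\wk$.

\begin{Lemma}\label{abelmeans}
For $f\in\wk$, $x\in\X$ and $|s|<1$,
$$\sup_n|F_n(\Lp)f(x)|\le C\|f\|,\qquad\Big\|\sum_{n\ge0}s^nF_n(\Lp)f\Big\|\le\frac{C\|f\|}{1-|s|}.$$
\end{Lemma}

\begin{proof}
By \eqref{abel}, the kernel of $F_n(\Lp)$ is supported in the ball of radius $n$ and bounded by $q^{1-n/p}$. This gives the first estimate. For $p<2$ the second follows from Proposition \ref{algebra}(b).

Let $p=2$, $R=q^{-1/2}\Pi$ and $R^*=q^{-1/2}\Pi^*$. Both operators are power bounded by \eqref{pi}. Also $R^*R=I$ and $F_1(\Lp)=R+R^*$, so $(1+s^2)I-sF_1(\Lp)=(I-sR^*)(I-sR)$. The generating function of the $F_n$ is $(1-s^2)/(1+s^2-sF_1)$. Putting $\mathbb E_j=R^jR^{*j}$, we obtain
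$$\sum_{n\ge0}s^nF_n(\Lp)=(1-s^2)\sum_{i,j\ge0}s^{i+j}R^iR^{*j}=\sum_{d\ge0}s^dR^dM_s+M_s\sum_{d\ge1}s^dR^{*d},$$
where
$$M_s=(1-s^2)\sum_{j\ge0}s^{2j}\mathbb E_j=I+\sum_{j\ge1}s^{2j}(\mathbb E_j-\mathbb E_{j-1}).$$
The operator $\mathbb E_j$ averages over the vertices with a common $j$-th ancestor. These are conditional expectations for a decreasing filtration, so $M_s$ is a martingale transform with coefficients bounded by one. By Burkholder's inequality \cite{Bu}, $M_s$ is bounded uniformly in $s$ on each $L^r(\X)$, $1<r<\infty$. By interpolation the same holds on $L^{2,\infty}(\X)$.
\end{proof}

\begin{Theorem}\label{weak}
Let $1\le p\le2$, let $\Psi\in\Al$ be nonconstant, and assume that $Z$ is countable. Let $\{f_k\}$ be an orbit in $\wk$ such that, as $|k|\to\infty$,
\begin{equation}\label{growth}
\log^+\|f_k\|=o(\sqrt{|k|})\quad\text{if }p<2,\qquad\log^+\|f_k\|=o(|k|)\quad\text{if }p=2.
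\end{equation}
Then $Z\subset\partial E$, and for each $w=J(u)$ with $|u|=1$ the pointwise limit
\begin{equation}\label{gw}
g_w=\lim_{N\to\infty}\frac1N\sum_{n=1}^Nu^{-n}F_n(\Lp)f_0
\end{equation}
exists and vanishes unless $w\in Z$. It satisfies $\Lp g_w=wg_w$ and $\|g_w\|\le C\|f_0\|$, and it is the Poisson transform of a function in $L^{p'}(\Omega)$. With $r_j$ as in Theorem \ref{loomis} for $S=\T\cap J^{-1}(Z)$,
$$f_0=\lim_{j\to\infty}\sum_{w\in Z}r_j(u)\,g_w\quad\text{pointwise}.$$
In particular $f_0=\sum_{w\in Z}g_w$ if $Z$ is finite.

If $|A|\ge\max|\Psi|$, only the terms $f_k$ with $k\le0$ need be given. If $|A|\le\min|\Psi|$, only those with $k\ge0$ need be given.
\end{Theorem}

\begin{proof}
We shall produce functions $a_n$, $n\in\Z$, with $a_0=f_0$, such that for each $x$ the sequence $a_n(x)$ is bounded and has spectrum in $S$. Steps 1 to 3 do this for $p<2$, and Step 4 for $p=2$.

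\smallskip\noindent\textbf{Step 1: the spectrum of $\Lp$ on backward orbits.} Let $p<2$. By Lemma \ref{hopf} and reversal we may assume $|\Psi|<1$ on $E^\circ$. We use only $f_{-j}$, $j\ge0$, and we may assume $f_0\ne0$.

For each $\varepsilon>0$ choose $C_\varepsilon\ge0$ with $\log^+\|f_{-j}\|\le C_\varepsilon+\varepsilon\sqrt j$ for all $j\ge0$. Define $W_j$ by $\log W_j=\inf_\varepsilon(C_\varepsilon+\varepsilon\sqrt j)$. This is a nonnegative concave function of $j$, so $W_{i+j}\le W_iW_j$.

Let $Y$ be the Banach space of sequences $(h_j)_{j\ge0}$ in $\wk$ with $\Lambda h_{j+1}=h_j$ and finite norm $\sup_j\|h_j\|/W_j$. It contains $\mathbf f=(f_{-j})$, and $\Al$ acts on it termwise. The shift $V(h_j)=(h_{j+1})$ is the inverse of $\Lambda$ on $Y$. It satisfies $\|V^j\|\le W_j$, so its spectral radius is at most one.

Let $\xi$ be a character of the closed commutative subalgebra of $\mathcal B(Y)$ generated by $I$, $\Lp$ and $V$. By Proposition \ref{algebra}(a), $w=\xi(\Lp)$ lies in $E$ and $\Psi(w)\xi(V)=1$. Hence $|\Psi(w)|\ge1$, that is, $w\in Z$. Thus $\sigma(\Lp|_Y)\subset Z\subset\partial E$.

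\smallskip\noindent\textbf{Step 2: the operator $U$.} The inverse of $J$ on $\{|u|>\sqrt\rho\}$ is holomorphic near $\partial E$. So the Riesz calculus defines $U=J^{-1}(\Lp)$ on $Y$, with $\sigma(U)\subset S$ and
\begin{equation}\label{FU}
F_n(\Lp)=U^n+\rho^nU^{-n}\qquad(n\ge1).
\end{equation}
Since $\sigma(U)\subset\T$, the norms $\|U^{-n}\|$ grow subexponentially. As $\rho<1$, equation \eqref{FU} and Proposition \ref{algebra}(b) give $\sup_{n\ge0}\|U^n\|<\infty$.

\smallskip\noindent\textbf{Step 3: negative powers of $U$.} Write $\Psi=\sum\alpha_nF_n$. Let $\sqrt\rho\le|s|=e^{-t}<1$ and $\lambda=\Psi(J(s))$. By \eqref{FU}, $\Lambda-\lambda=(U-s)D_s$, where
$$D_s=\sum_{n\ge1}\alpha_n\Big(\sum_{j=0}^{n-1}s^jU^{n-1-j}-\rho^n\sum_{j=1}^ns^{j-n-1}U^{-j}\Big).$$
The first inner sum has norm at most $C/t$. The second term has norm at most $\rho^{n/2}\sum_{j\le n}\|U^{-j}\|\le C$. Hence $\|D_s\|\le C/t$.

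By \eqref{hopfeq}, $|\lambda|\le e^{-ct}$, and so
$$(U-s)^{-1}=D_s\sum_{j\ge0}\lambda^jV^{j+1}.$$
Using $\varepsilon\sqrt j\le ctj/2+\varepsilon^2/(2ct)$, we find for every $\varepsilon>0$
$$\|(U-s)^{-1}\|\le C'_\varepsilon t^{-1}\sum_{j\ge0}e^{-ctj+\varepsilon\sqrt j}\le C''_\varepsilon t^{-2}e^{\varepsilon^2/(2ct)}.$$
Now $(U-s)^{-1}=\sum_{n\ge0}s^nU^{-n-1}$ in the unit disc. For large $n$, Cauchy's inequality with $t=\varepsilon/\sqrt n$ gives
$$\|U^{-n-1}\|\le C'''_\varepsilon\,n\exp\Big(\Big(1+\frac1{2c}\Big)\varepsilon\sqrt n\Big).$$
So $\log\|U^{-n}\|=o(\sqrt n)$, and Theorem \ref{zarrabi} yields $\sup_{n\in\Z}\|U^n\|<\infty$.

Let $a_n$ be the initial term of $U^n\mathbf f$. By Lemma \ref{support}, $a_n(x)$ is bounded with spectrum in $S$. By \eqref{FU}, $F_n(\Lp)f_0=a_n+\rho^na_{-n}$. So the limit \eqref{gw} is the mean $c(u)$ of Theorem \ref{loomis}.

\smallskip\noindent\textbf{Step 4: the case $p=2$.} We first show that $\psi(\Lp)f_0=0$ whenever $\psi\in C^\infty(E)$ vanishes near $Z$. Such a $\psi$ is the sum of a function supported in $\{|\Psi|<1\}$ and one supported in $\{|\Psi|>1\}$, and we treat the two separately.

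Let $\mathcal I=\{G\in\Al:G\psi=0\}$. This closed ideal contains all smooth functions supported away from $\operatorname{supp}\psi$. So the characters of $\Al/\mathcal I$ are evaluations at points of $\operatorname{supp}\psi$. Note that $\|\psi G\|_\Al\le\|\psi\|_\Al\|G\|_{\Al/\mathcal I}$.

If $|\Psi|<1$ on $\operatorname{supp}\psi$, the spectral radius formula shows that $\|\psi\Psi^k\|_\Al$ decays exponentially. By \eqref{growth}, $\psi(\Lp)f_0=(\psi\Psi^k)(\Lp)f_{-k}\to0$. If $|\Psi|>1$ on $\operatorname{supp}\psi$, choose $G\in\Al$ inverse to $\Psi$ modulo $\mathcal I$. In the same way $\psi(\Lp)f_0=(\psi G^k)(\Lp)f_k\to0$. In the one-sided situations only one of these two cases occurs.

Put $a_0=f_0$ and $a_n=\frac12F_{|n|}(\Lp)f_0$ for $n\ne0$. These are bounded at each vertex by Lemma \ref{abelmeans}. For $h\in C^\infty(\T)$ we have $\sum\widehat h(n)a_n=\psi(\Lp)f_0$, where $\psi(J(u))=\frac12(h(u)+h(\bar u))$. If $h$ vanishes near $S$, then $\psi$ vanishes near $Z$. So $a_n(x)$ has spectrum in $S$. As $a_{-n}=a_n$, the limit \eqref{gw} equals $2c(u)=c(u)+c(\bar u)$.

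\smallskip\noindent\textbf{Step 5: conclusion.} In both cases the limits \eqref{gw} exist, and they vanish for $w\notin Z$. Averaging the identity $F_1F_n=F_{n+1}+\rho F_{n-1}$, $n\ge2$, gives $F_1(\Lp)g_w=(u+\rho/u)g_w$. That is, $\Lp g_w=wg_w$.

Ces\`aro convergence implies Abel convergence, so $g_w$ is the pointwise limit of $(1-r)\sum(r\bar u)^nF_n(\Lp)f_0$ as $r\uparrow1$. By Lemma \ref{abelmeans}, $\|g_w\|\le C\|f_0\|$. Theorem \ref{poisson} now shows that $g_w$ is a Poisson transform, and that $g_w=0$ if $p=2$ and $u=\pm1$. The expansion of $f_0=a_0$ is that of Theorem \ref{loomis}, with $u$ and $\bar u$ grouped together when $p=2$.
\end{proof}

Neither the conditions on $Z$ nor the growth rates can be weakened.

\begin{Theorem}\label{sharp}
Let $1\le p\le2$, and let $\Psi\in\Al$ be nonconstant.
\begin{enumerate}
\item[(a)] If $Z$ is infinite, there is an orbit bounded in $\wk$ for which $f_0$ is not a finite sum of eigenfunctions of $\Lp$.
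\item[(b)] If $Z$ is uncountable, there is an orbit bounded in $\wk$ with $f_0\ne0$ for which all the limits \eqref{gw} vanish.
\item[(c)] Let $\Psi\in\Hs(E)$, let $Z$ be finite and nonempty, and let $\varepsilon>0$. There is an orbit with $\|f_k\|\le Ce^{\varepsilon\sqrt{|k|}}$ if $p<2$, or $\|f_k\|\le Ce^{\varepsilon|k|}$ if $p=2$, for which $f_0$ is not a finite sum of eigenfunctions of $\Lp$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A finite sum of eigenfunctions is annihilated by $P(\Lp)$ for some polynomial $P\ne0$. In (a) and (c) we rule this out.

(a) Choose distinct points $w_j\in Z\cap E_*$ converging to a point different from all of them. Put $f_k=\sum c_j\Psi(w_j)^k\varphi_{w_j}$, where $c_j>0$ and $\sum c_j\|\varphi_{w_j}\|<\infty$. If $P(\Lp)f_0=0$, evaluation at $o$ gives $\sum c_jP(w_j)P_1(w_j)=0$ for every polynomial $P_1$. By Runge's theorem, polynomials approximate the indicator of any single $w_j$ uniformly on the sequence. So $P(w_j)=0$ for all $j$, and $P=0$.

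(b) Take a nonatomic probability measure $\mathbf m$ on a compact subset of $Z\cap E_*$, and put $f_k=\int\Psi(w)^k\varphi_w\,d\mathbf m(w)$. Then $f_0(o)=1$. The averages $N^{-1}\sum_{n=1}^Nu^{-n}F_n(w)$ tend to zero boundedly for $w\in E\setminus\{J(u)\}$. So the limits \eqref{gw} vanish.

(c) If $p=2$, use the formula in (b), with $\mathbf m$ the normalized Lebesgue measure of a compact interval in $E_*$ on which $e^{-\varepsilon}\le|\Psi|\le e^\varepsilon$. For $P\ne0$ we have $(\bar PP)(\Lp)f_0(o)=\int|P|^2d\mathbf m>0$.

Let $p<2$ and $J(u_0)\in Z$ with $|u_0|=1$. For $\eta>0$ put
$$\Theta(u)=\exp\Big(\eta\,\frac{u_0+u}{u_0-u}\Big).$$
Let $\mathcal C_r$ be the boundary of the region $\{|u|<1,\ |u-u_0|<r\}$. There are $r_0$ and $L$ such that, for $r\le r_0$, this region lies in $\{|u|>\sqrt\rho\}$ and $|\Psi\circ J|^{\pm1}\le e^{Lr}$ on its closure. Define
$$f_k=\frac1{2\pi i}\int_{\mathcal C_r}\Psi(J(u))^k\,\varphi_{J(u)}\,\Theta(u)\,du .$$
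We have $|\Theta|=1$ on $\T\setminus\{u_0\}$, and $|\Theta|\le e^{2\eta/r}$ on the rest of $\mathcal C_r$. So the integral converges and defines an orbit. By Cauchy's theorem it does not depend on $r$. Hence $|f_k|\le Ce^{L|k|r+2\eta/r}\Phi$ for all $r\le r_0$. Taking $r=\sqrt{\eta/|k|}$ for large $|k|$ gives $\|f_k\|\le Ce^{(L+2)\sqrt{\eta|k|}}$. This is the required bound when $\eta$ is small.

Suppose $P(\Lp)f_0=0$. Since $\Theta$ is bounded outside the unit disc, for $k=0$ we may replace $\mathcal C_r$ by the circle $|u-u_0|=r$. Evaluation at $o$ then gives
$$\operatorname{Res}_{u=u_0}P_1(J(u))\,P(J(u))\,\Theta(u)=0\quad\text{for every polynomial }P_1.$$
As $J'(u_0)\ne0$, the functions $P_1\circ J$ approximate each power $(u-u_0)^j$, $j\ge0$, uniformly near $u_0$. So $(P\circ J)\Theta$ has a removable singularity at $u_0$. The singularity of $\Theta$ is essential, and therefore $P=0$.
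\end{proof}

\subsection{Entire functions of the Laplacian}
This class contains all finitely supported radial kernels, as well as the heat and Schr\"odinger operators. For it the condition on $Z$ can be decided once and for all.

\begin{Corollary}
Let $\Psi$ be entire and nonconstant. If $p<2$, then $Z$ is finite unless $\min_E|\Psi|<|A|<\max_E|\Psi|$, in which case $Z$ and $\Sigma$ are uncountable. If $p=2$, then $Z$ is finite unless $|\Psi|\equiv|A|$ on $E$. Outside these exceptional cases, every orbit satisfying \eqref{growth} has $f_0$ equal to a finite sum of Poisson transforms. In the exceptional cases this fails even for bounded orbits.
\end{Corollary}

\begin{proof}
By Theorems \ref{weak} and \ref{sharp}, only the assertions on $Z$ and $\Sigma$ need proof. For $p=2$ they hold because $|\Psi|^2$ is real analytic on $\R$.

Let $p<2$. At an intermediate value of $|A|$ the open set $\Psi(E^\circ)$ meets the circle $|\lambda|=|A|$, so $\Sigma$ contains an arc. Otherwise $Z\subset\partial E$, and by real analyticity $Z$ is finite or all of $\partial E$. In the latter case $G=(\Psi\circ J)/A$ is holomorphic on $\C^\times$, and it satisfies $G(u)\overline{G(1/\bar u)}=1$ and $G(\rho u)=G(1/u)$. These give $G(\rho^2u)=G(u)$. So $G$ is bounded, and hence constant, which is a contradiction.
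\end{proof}

\subsection{The Laplacian and averaging operators}
For $1<p<2$, the point of $E$ nearest to the origin is $w_0=\gamma(i\delta_p)>0$. Theorem \ref{weak} shows that
$$\|\Lp^kf\|_{p',\infty}\le w_0^k\,e^{o(\sqrt k)}\quad(k\to\infty)\qquad\text{implies}\qquad\Lp f=w_0f.$$
By Theorem \ref{sharp}(c), no factor $e^{\varepsilon\sqrt k}$ is admissible here. In \cite[Theorem B]{KR2} the factor is required to be bounded.

For $p<2$ and the average over spheres of radius $n\ge1$, the level set at the maximum is $Z=\{J(1),J(-1)\}$. For the average over balls it is $Z=\{J(1)\}$ \cite[Corollary 5.4]{RS}. These symbols vanish in $E$, and for that reason the result in \cite{RS} is stated for bi-infinite sequences. By Theorem \ref{weak}, a backward sequence of growth $e^{o(\sqrt{|k|})}$ gives the same conclusions.

\end{document}
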